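# An elementary proof of the exactness criterion for the homotopy sequence of Nori's fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the criterion of Esnault–Hai–Viehweg and Zhang for exactness of the homotopy sequence of Nori's fundamental group scheme. The Cayley–Hamilton theorem replaces the Tannakian theory of essentially finite bundles. The exact sequence $0\to A\to K\to K/A\to 0$, for a domain $A$ with fraction field $K$, replaces semicontinuity and Grauert's theorem. The proof works over any field and does not need the morphism to be proper.

## 1. Introduction

Let $k$ be a field. A *torsor* is a right fpqc torsor under a finite $k$-group scheme. For a $G$-torsor $P\to Y$, we write $V_P$ for the direct image of $\mathcal O_P$. It is a vector bundle on $Y$ of rank $\dim_k k[G]$.

Let $Y$ be a reduced, connected, locally noetherian $k$-scheme and let $y\in Y(k)$. A torsor is *pointed* if a $k$-point $p$ above $y$ is given. Nori's fundamental group $\pi^N(Y,y)$ is the profinite $k$-group scheme with the following universal property [N, Ch. II, Prop. 2]. Homomorphisms $\pi^N(Y,y)\to G$ correspond bijectively to isomorphism classes of pointed $G$-torsors, compatibly with pullback and with extension of the structure group. The image of the homomorphism is the *monodromy group* of the torsor. A pointed torsor is *saturated* if its monodromy group is all of $G$.

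Throughout, $f\colon X\to S$ is a morphism of reduced, connected, locally noetherian $k$-schemes, $S$ is irreducible, $x\in X(k)$, and $s=f(x)$. We assume:

> **(F)** $f$ is flat and of finite type, and every fibre $X_t$ is geometrically reduced with $H^0(X_t,\mathcal O)=\kappa(t)$.

In particular, $f$ is faithfully flat. Every proper separable morphism with geometrically connected fibres satisfies (F).

A vector bundle $V$ on $X$ *satisfies base change at $s$* if the map $f_*V\otimes\kappa(s)\to H^0(X_s,V|_{X_s})$ is surjective.

**Theorem 1.** *The following are equivalent.*

1. *The sequence $\pi^N(X_s,x)\to\pi^N(X,x)\to\pi^N(S,s)\to1$ is exact.*
2. *For every saturated $G$-torsor $P$ on $X$, the bundle $V_P$ satisfies base change at $s$, and the image of $\pi^N(X_s,x)$ in $G$ is normal.*
3. *For every saturated $G$-torsor $P$ on $X$, the bundle $V_P$ satisfies base change at $s$, and there are a saturated $G'$-torsor $P'$ on $S$ and a morphism $\theta\colon(P,G)\to(P',G')$ over $f$ such that $V_{P'}\to f_*V_P$ is an isomorphism at $s$.*

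*When these hold, $\theta$ can be chosen pointed and such that $V_{P'}\to f_*V_P$ is an isomorphism on all of $S$.*

In (3), "at $s$" may refer either to stalks or to fibres. The proof covers both readings.

**Corollary 2.** *Suppose that $k$ is perfect and that $X$ and $S$ are proper over $k$. Then the sequence is exact if and only if, for every saturated torsor $P$ on $X$, the bundle $V_P$ satisfies base change at $s$ and $f_*V_P$ is essentially finite.*

### Previous work

Esnault, Hai and Viehweg [EHV] showed that the sequence need not be exact, and proposed a criterion in terms of base change. Zhang repaired a gap in their argument by adding conditions. He proved Theorem 1 for $k$ perfect and $f$ proper [Z, Thm. 2.1], and he proved Corollary 2 [Z, Thm. 3.1].

Otabe [O, §5.2] gave an analogue of Corollary 2 for a larger fundamental group. Li and Tian [LT] extended it to general Tannakian categories of vector bundles over any field. They assume that $X$ and $S$ are proper, so their result does not include [Z, Thm. 2.1]. For that theorem, Zhang's is the simplest earlier proof that I know.

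### What is new

The main contribution is the proof. The table compares its inputs with those of [Z].

| Step | In [Z] | Here |
|---|---|---|
| Sections of $V_P$ on a fibre | Nori's Tannakian theory of essentially finite bundles, on every geometric fibre | Cayley–Hamilton |
| Descending a torsor to $S$ | Cohomology and base change, semicontinuity, Grauert's theorem | Left exactness of $H^0$ |
| Identifying $f_*V_P$ | Cohomology and base change at $s$; EGA III 7.7.6 for the global statement | Krull's intersection theorem |

Besides the universal property of $\pi^N$, the proof of Theorem 1 uses only flat descent, quotients of affine group schemes, and basic commutative algebra. No higher cohomology or finiteness theorem for proper morphisms is involved. This is why perfectness of $k$ and properness of $f$ can be dropped. Essentially finite bundles appear only in Corollary 2, whose statement mentions them.

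Several ideas are retained from earlier work. From [EHV] and [Z] come the plan of dividing by the monodromy group of the fibre and descending the quotient, and the use of torsion-freeness to identify $f_*V_P$ globally. For proper schemes over perfect fields, the statement of Lemma 3 is known: see [N, Ch. II, Prop. 3], [Z, Lemma 2.2] and [C, §1.2]. The way reducedness is used in its proof is modelled on Nori's construction of $\pi^N$.

## 2. Functions on a torsor

For a subgroup scheme $H\subset G$, let $H\backslash G$ be the finite scheme of cosets $Hg$, pointed by the trivial coset. A pointed reduction of a pointed $G$-torsor $P$ to $H$ is the same as a pointed equivariant map $P\to H\backslash G$. The reduction is the fibre over the trivial coset. The universal property therefore gives:

> $(*)$ The monodromy group of $P$ is the smallest $H\subset G$ for which there is a pointed equivariant map $P\to H\backslash G$.

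**Lemma 3.** *Let $Y$ be a reduced $k$-scheme of finite type with $H^0(Y,\mathcal O)=k$. Let $y\in Y(k)$, and let $P\to Y$ be a $G$-torsor.*

*(a) The restriction map $H^0(P,\mathcal O)\to H^0(P_y,\mathcal O)$ is injective.*

*(b) Suppose that $P$ is pointed by $p$, with monodromy group $H$, and identify $G$ with $P_y$ by $g\mapsto pg$. Then the image of the restriction map is $k[H\backslash G]\subset k[G]$.*

*Proof.* (a) Let $I$ be the kernel and let $a\in I$. The characteristic polynomial of multiplication by $a$ on $V_P$ has coefficients in $H^0(Y,\mathcal O)=k$. Evaluating at $y$ shows that it is $T^r$, where $r$ is the rank of $V_P$. By Cayley–Hamilton, $a^r=0$.

So the closed subscheme $Z\subset P$ cut out by $I$ contains every point of $P$. It is $G$-stable, because restriction to $P_y$ is equivariant. By descent, $Z$ is the preimage of a closed subscheme of $Y$ that contains every point. As $Y$ is reduced, that subscheme is $Y$. Hence $Z=P$ and $I=0$.

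(b) The group $G$ acts on $Q=\operatorname{Spec}H^0(P,\mathcal O)$, which is finite over $k$ by (a). The canonical map $c\colon P\to Q$ is equivariant. Let $H_0$ be the stabilizer of $c(p)$.

The orbit map $H_0\backslash G\to Q$ is a monomorphism of finite $k$-schemes, hence a closed immersion. It is injective on functions by (a), so it is an isomorphism. Applying $(*)$ to $c$ gives $H\subset H_0$. Conversely, the pointed equivariant map $P\to H\backslash G$ has affine target, so it factors through $Q=H_0\backslash G$. Hence $H_0\subset H$. ∎

## 3. Descent

**Lemma 4.** *Let $P$ be a pointed $G$-torsor on $X$ and put $V=V_P$. The canonical map $\varepsilon\colon f^*f_*V\to V$ is injective. If it is surjective at $x$, then it is an isomorphism, and $P$ is the pullback of a pointed $G$-torsor on $S$.*

*Proof.* **On a fibre.** For $t\in S$, consider the evaluation map
$$e_t\colon H^0(X_t,V|_{X_t})\otimes_{\kappa(t)}\mathcal O_{X_t}\longrightarrow V|_{X_t}.$$
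For any point $y\in X_t$, the scheme $X_t\otimes_{\kappa(t)}\kappa(y)$, with its tautological point, satisfies the hypotheses of Lemma 3 over $\kappa(y)$. The restriction map of that lemma is $e_t\otimes\kappa(y)$, which is therefore injective. Hence $e_t$ is the inclusion of a subbundle.

**Injectivity.** Work over a nonempty affine open $\operatorname{Spec}A\subset S$, with preimage $X_A$. For an $A$-module $M$, consider
$$\varepsilon_M\colon\ T(M):=H^0(X_A,V\otimes_AM)\otimes_A\mathcal O_{X_A}\longrightarrow V\otimes_AM .$$
Both sides are left exact in $M$, since $f$ is flat. Both commute with directed unions, since $X_A$ is noetherian. So the class of modules $M$ for which $\varepsilon_M$ is injective is closed under submodules, extensions and directed unions.

This class contains each residue field $\kappa(t)$, because $\varepsilon_{\kappa(t)}$ is the direct image of $e_t$. It therefore contains $A/\mathfrak p$ for every prime $\mathfrak p$. By prime filtrations it contains every finitely generated module, and hence every module. Taking $M=A$ shows that $\varepsilon$ is injective.

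**Surjectivity.** Suppose that $\varepsilon$ is surjective at $x$. Let $\eta$ be the generic point of $S$ and put $K=\kappa(\eta)$. By flatness, $x$ has a generization in $X_\eta$, and $e_\eta$ is surjective there. The subbundle $e_\eta$ thus has full rank, so $e_\eta$ is an isomorphism.

For every $A$ as above, the sequence $0\to A\to K\to K/A\to0$ gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccc}
0&\to&T(A)&\to&T(K)&\to&T(K/A)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&V|_{X_A}&\to&V\otimes_AK&\to&V\otimes_A(K/A).
\end{array}
$$
The middle arrow is bijective and the right arrow is injective. Hence the left arrow, which is $\varepsilon$, is bijective.

**The torsor.** Push the coaction $V\to V\otimes_kk[G]$ forward to $S$. This gives a $G$-action on $P'=\operatorname{Spec}_Sf_*V$, and $\varepsilon$ gives an equivariant isomorphism $P\cong X\times_SP'$. Since $f$ is an fppf covering, $P'$ is a $G$-torsor. We point it by the image of the base point of $P$. ∎

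## 4. Proof of Theorem 1

**Exactness on the right always holds.** Lemma 4 for $G=1$, together with faithful flatness, gives $f_*\mathcal O_X=\mathcal O_S$. For any pointed $G$-torsor $P'$ on $S$, the projection formula then shows that $P'$ and $f^*P'$ have the same global functions. So they have the same pointed equivariant maps to the affine schemes $H\backslash G$. By $(*)$, they have the same monodromy group. Thus $\pi^N(X,x)$ surjects onto every finite quotient of $\pi^N(S,s)$, and hence onto $\pi^N(S,s)$.

Let $N$ be the kernel of this surjection. It contains the image of $\pi^N(X_s,x)$, because pointed torsors on $S$ become trivial on $X_s$.

For a saturated $G$-torsor $(P,p)$ on $X$, write $V=V_P$, and let $H\subset G$ be the image of $\pi^N(X_s,x)$. A closed subgroup of a profinite group scheme is determined by its images in the finite quotients. So condition (1) is equivalent to:

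> $(1')$ For every saturated torsor on $X$, the image of $N$ in $G$ is contained in $H$.

Moreover, Lemma 3 shows that restriction to $P_x=G$ gives an identification
$$H^0(X_s,V|_{X_s})=k[H\backslash G]\subset k[G].\tag{$**$}$$

**(2) ⇒ (1).** Since $H$ is normal, $P/H$ is a saturated $G/H$-torsor, and it is trivial on $X_s$. So $V_{P/H}|_{X_s}$ is generated by its global sections. By (2), applied to $P/H$, the bundle $V_{P/H}$ satisfies base change at $s$. Nakayama's lemma now shows that $f^*f_*V_{P/H}\to V_{P/H}$ is surjective at $x$. By Lemma 4, $P/H$ comes from $S$. Hence $N$ maps trivially to $G/H$, which is $(1')$.

**(3) ⇒ (2).** Let $\varphi\colon G\to G'$ be the homomorphism belonging to $\theta$. Use $\theta(p)$ to identify $P'_s$ with $G'$. Then $\varphi^*$ is the composite
$$k[G']=V_{P'}\otimes\kappa(s)\longrightarrow f_*V\otimes\kappa(s)\longrightarrow k[H\backslash G]\subset k[G].$$
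Both arrows are surjective, by (3) and $(**)$. So $\varphi$ is the quotient map $G\to H\backslash G$ followed by a closed immersion. Hence $H=\ker\varphi$ is normal.

**(1) ⇒ (3), and the last assertion.** By exactness, $H$ is normal and $G/H$ is a quotient of $\pi^N(S,s)$. This gives a saturated $G/H$-torsor $P'$ on $S$ with $f^*P'=P/H$, and a pointed morphism $\theta\colon P\to P'$. Put $W=V_{P'}$. By $(**)$, the composite
$$k[G/H]=W\otimes\kappa(s)\longrightarrow f_*V\otimes\kappa(s)\longrightarrow H^0(X_s,V|_{X_s})\tag{$\dagger$}$$
is bijective. In particular, $V$ satisfies base change at $s$.

It remains to prove that $W=f_*V$. The map $P\to P/H$ is finite locally free and surjective, so $f^*W$ is a subbundle of $V$. Let $C=V/f^*W$. By faithful flatness, $W\subset f_*V$, and by Lemma 4, $f^*(f_*V/W)$ embeds in the vector bundle $C$. Hence $f_*V/W$ is torsion-free, and its stalk at $s$ embeds in $C_x$. Since $S$ is integral, it suffices to show that $(f_*V)_s$ maps to zero in $C_x$.

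Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{S,s}$. Work on $X\times_S\operatorname{Spec}\mathcal O_{S,s}$ and put $F^n=H^0(\mathfrak m^nV)$, so that $F^0=(f_*V)_s$. By flatness,
$$\mathfrak m^nV/\mathfrak m^{n+1}V=(\mathfrak m^n/\mathfrak m^{n+1})\otimes_kV|_{X_s}.$$
By $(\dagger)$, every global section of this sheaf comes from $\mathfrak m^nW_s$. Thus $F^n=\mathfrak m^nW_s+F^{n+1}$, and by induction $F^0=W_s+F^n$ for all $n$. The image of $F^0$ in $C_x$ therefore lies in $\bigcap_n\mathfrak m^nC_x$, which is zero by Krull's intersection theorem. ∎

## 5. Proof of Corollary 2

We use Nori's description of essentially finite bundles [N, Ch. I], in the form recalled in [Z, §1]. Let $Y$ be proper, reduced and connected over a perfect field, with a rational point $y$. The associated-bundle functor is an equivalence from finite-dimensional representations of $\pi^N(Y,y)$ to the full subcategory of essentially finite bundles on $Y$. It commutes with pointed pullback, and the representation is recovered as the fibre at $y$. For a pointed $G$-torsor $P$, the bundle $V_P$ corresponds to $k[G]$ with the action by left translation.

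Suppose that the sequence is exact. By Theorem 1, $V_P$ satisfies base change at $s$, and $f_*V_P=V_{P'}$ is essentially finite.

Conversely, let $P$ be saturated, and suppose that $V=V_P$ satisfies base change at $s$ and that $f_*V$ is essentially finite. The fibre at $x$ of $f^*f_*V\to V$ is then a $\pi^N(X,x)$-equivariant map
$$f_*V\otimes\kappa(s)\longrightarrow k[G],$$
and $N$ acts trivially on its source. By base change and $(**)$, its image is $k[H\backslash G]$. So the quotient map $G\to H\backslash G$ is invariant under left translation by $N$. Evaluating at $1\in G$ shows that the image of $N$ lies in $H$. This is $(1')$. ∎
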